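\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Universal eigenvalue bounds on Cartan--Hadamard manifolds]{Universal eigenvalue bounds of Weyl order on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dirichlet eigenvalues of every bounded domain in an $n$-dimensional Cartan--Hadamard manifold satisfy $\lambda_{k+1}\le C(k/j)^{2/n}\lambda_j$ for $j\le k$, where $C$ is an absolute constant. No lower curvature bound is assumed, and the exponent is optimal. For $j=1$ the constant can be taken to tend to $1$ as $n\to\infty$, as in the Euclidean inequality of Cheng and Yang. The same estimates hold on minimal submanifolds of any codimension. They fail on CAT(0) spaces with a single singular point.
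\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in a complete Riemannian manifold of dimension $n\ge2$, and let $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on $\Omega$. An inequality between these numbers is called \emph{universal} if it involves no geometric information other than the dimension. Such inequalities limit the overtones of a membrane in terms of its lower tones alone.

The first universal inequalities for Euclidean domains were found by Payne, P\'olya and Weinberger \cite{PPW}. Yang \cite{Yang} strengthened them to
\begin{equation}\label{eq:Yang}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\end{equation}
By a recursion starting from \eqref{eq:Yang}, Cheng and Yang \cite{CY07} proved
\begin{equation}\label{eq:CY}
\lambda_{k+1}\le\Big(1+\frac4n\Big)k^{2/n}\lambda_1 ,
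\end{equation}
and Harrell and Hermi \cite{HH} obtained bounds of order $(k/j)^{2/n}$ in terms of the first $j$ eigenvalues. Weyl's law shows that the exponent $2/n$ cannot be lowered.

On a general manifold there is no bound like \eqref{eq:CY}, since $\lambda_k=k^2\lambda_1$ for an arbitrarily long range of $k$ on a thin flat cylinder. This collapse cannot occur in a \emph{Cartan--Hadamard manifold}, that is, a complete simply connected manifold of nonpositive sectional curvature. Harrell and Michel \cite{HM} obtained universal inequalities in $\mathbb H^2$, and Cheng and Yang \cite{CY09} treated $\mathbb H^n$. Chen, Zheng and Lu \cite{CZL} extended the latter result to Cartan--Hadamard manifolds with $n\ge3$ and $-a^2\le\sec\le-b^2$:
\begin{equation}\label{eq:CZL}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le4\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\Big(\lambda_i-\tfrac{(n-1)^2}4b^2+\tfrac{n-1}2(a^2-b^2)\Big).
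\end{equation}
This depends on the lower curvature bound, and with the coefficient $4$ the recursion gives $k^2$ instead of $k^{2/n}$. Chen and Cheng \cite{CC} recovered the exponent $2/n$ after shifting the eigenvalues by a constant that depends on the mean curvature of an isometric immersion into Euclidean space (see also \cite{EHI}). More recently, Luo and Zheng \cite{LZ} and Luo \cite{Luo} obtained the coefficient $4/n$ in $\mathbb H^n$ up to a factor depending on the domain.

These results leave open whether \eqref{eq:CY} holds on all Cartan--Hadamard manifolds with a constant depending only on $n$. Their proofs apply the Laplacian to coordinate or distance functions, which produces terms that an upper curvature bound does not control. In this paper we answer the question affirmatively, for all pairs of indices.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded domain in a Cartan--Hadamard manifold of dimension $n\ge2$. Then, with $C_0=4\cdot10^6$,
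\begin{equation}\label{eq:main}
\lambda_{k+1}\le C_0\Big(\frac kj\Big)^{2/n}\lambda_j\qquad\text{for all }1\le j\le k .
\end{equation}
Moreover, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:main2}
\lambda_{k+1}\le\bigg(1+C_1\sqrt{\frac{\log n}{n}}\,\bigg)k^{2/n}\lambda_1\qquad\text{for all }k\ge1 .
\end{equation}
\end{theorem}

We prove this as a special case of a result on submanifolds. We write $\HH$ for the mean curvature vector, normalized as the trace of the second fundamental form.

\begin{theorem}\label{thm:sub}
Let $\Sigma$ be a manifold of dimension $n\ge2$, isometrically immersed in a Cartan--Hadamard manifold of any dimension. Let $\Omega\subset\Sigma$ be a relatively compact domain, and let $V\in C^\infty(\Sigma)$ satisfy $V\ge|\HH|^2/4$. Then the Dirichlet eigenvalues of $-\Delta+V$ on $\Omega$ satisfy \eqref{eq:main} and \eqref{eq:main2}.
\end{theorem}

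In particular, the estimates hold for the Laplacian on minimal submanifolds. At the end of Section \ref{sec:first} we deduce a Reilly-type bound for all eigenvalues of closed submanifolds. We also deduce \eqref{eq:Yang}, with an absolute constant in place of $4/n$, on every Cartan--Hadamard manifold. We do not obtain the coefficient $4/n$ itself, and the value of $C_0$ is not optimized.

To our knowledge, these are the first bounds of Weyl order on $\lambda_{k+1}/\lambda_1$ that are uniform over all Cartan--Hadamard manifolds. The proof minimizes the sum of $t$ times the energy and a truncated entropy. At a minimizer $f$, we split $f^2$ into $f^2(1\pm\varepsilon g)$, where $g$ is a normal coordinate at the center of mass. This bounds the derivative of the minimum in $t$ without using $\Delta g$, and we then integrate in $t$. The center of mass device goes back to Weinberger \cite{Wei} and was used in nonpositive curvature by Heintze \cite{Hei}. The splitting is the infinitesimal step of Eldan's stochastic localization \cite{Eld}.

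Section \ref{sec:domains} fixes the setting and contains the two lemmas that use curvature. In Section \ref{sec:entropy} we study the minimization problem and derive a weighted Nash inequality. Section \ref{sec:ratios} proves \eqref{eq:main}. In Section \ref{sec:first} we refine the weight to prove \eqref{eq:main2}, and we give the corollaries and a singular counterexample.

\section{The domains and their normal coordinates}\label{sec:domains}

\subsection{The operator}
We work in the setting of Theorem \ref{thm:sub}, with immersion $\iota:\Sigma^n\to M^m$. Theorem \ref{thm:main} is the case $\Sigma=M$, $V=0$. If $\Sigma$ is closed, we allow $\Omega=\Sigma$. Integrals are over $\Omega$ unless indicated, and $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ refer to $L^2(\Omega)$. The operator $L=-\Delta+V$ is defined by the form
\[
E(f,v)=\int(\nabla f\cdot\nabla v+Vfv),\qquad E(f)=E(f,f),\qquad f,v\in H_0^1(\Omega).
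\]
We recall that $H^1_0(\Omega)$ embeds compactly in $L^2(\Omega)$, and that $e^{-tL}$ and $(L+t)^{-1}$ preserve nonnegativity for $t>0$. Let $u_1,u_2,\dots$ be an orthonormal basis of eigenfunctions, with $u_1>0$. We set
\[
\cS=\{f\in H_0^1(\Omega): f\ge0,\ \|f\|=1\},\qquad r_p(x)=d_M(p,\iota(x))\quad(p\in M).
\]

Two standard comparison facts will be used. For each $p\in M$, the map $\exp_p^{-1}:M\to T_pM$ is a $1$-Lipschitz diffeomorphism, and $\Hess\big(\frac12d_M(p,\cdot)^2\big)$ is bounded below by the metric of $M$.

\subsection{The center of mass}

\begin{lemma}\label{lem:center}
For every $f\in\cS$ there are $p\in M$ and $g_1,\dots,g_m\in C^\infty(\Sigma)$ such that
\[
\int g_\alpha f^2=0,\qquad \sum_\alpha g_\alpha^2=r_p^2,\qquad \sum_\alpha|\nabla g_\alpha|^2\le n .
\]
\end{lemma}

\begin{proof}
The function $q\mapsto\int r_q^2f^2$ is smooth and proper on $M$. At a minimum point $p$, its gradient $-2\int(\exp_p^{-1}\circ\,\iota)f^2$ vanishes. Let the $g_\alpha$ be the components of $\exp_p^{-1}\circ\,\iota$ in an orthonormal basis of $T_pM$. The differential of this map has operator norm at most $1$ on an $n$-dimensional space, which gives the last inequality.
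\end{proof}

\subsection{The uncertainty principle}
We need a form of Heisenberg's inequality in which a set of small mass may be ignored.

\begin{lemma}\label{lem:uncertainty}
Let $f\in\cS$ and $p\in M$. Suppose that $S\subset\Omega$ is measurable and that $s,B>0$ satisfy
\[
\int_{\Omega\setminus S}f^2\le s^2,\qquad\int_Sr_p^2f^2\le B .
\]
Then $4B\,E(f)\ge n^2(1-3s)$.
\end{lemma}

\begin{proof}
We may assume $s<1/3$. On $M$, put $\rho=d_M(p,\cdot)$ and, for $R>0$,
\[
h=R^2(1+\rho^2/R^2)^{1/2},\qquad\psi=(1+\rho^2/R^2)^{-1/2},\qquad X=\nabla^Mh=\psi\,\nabla^M(\rho^2/2).
\]
Then $|X|\le\min(\rho,R)$ and
\[
\Hess h=\psi\Hess(\rho^2/2)-\psi^3R^{-2}\,d(\rho^2/2)\otimes d(\rho^2/2).
\]
On unit vectors this form is at least $\psi-\psi^3\rho^2/R^2=\psi^3>0$. Since $n\ge2$, its trace on any $n$-plane is also at least
\[
n\psi-\frac{\rho^2}{R^2}\ge n-\Big(\frac n2+1\Big)\frac{\rho^2}{R^2}\ge n\Big(1-\frac{\rho^2}{R^2}\Big).
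\]
We use this bound on $S$, and positivity on $\Omega\setminus S$. From $\Delta(h\circ\iota)=\tr_\Sigma\Hess h+X\cdot\HH$ and an integration by parts, we get
\begin{align*}
n\Big(1-s^2-\frac B{R^2}\Big)\le\int f^2\tr_\Sigma\Hess h
&=-2\int fX\cdot\big(\nabla f+\tfrac12f\HH\big)\\
&\le2\,(B+s^2R^2)^{1/2}E(f)^{1/2}.
\end{align*}
The last step uses $\nabla f\perp\HH$ and $V\ge|\HH|^2/4$. With $R^2=B/s$ this gives
\[
\frac{4B\,E(f)}{n^2}\ge\frac{(1-s-s^2)^2}{1+s}\ge\frac{1-2s-3s^2}{1+s}=1-3s. \qedhere
\]
\end{proof}

Taking $f=u_1$, $S=\Omega$ and $s$ small, we see that $\lambda_1>0$.

\section{Estimates on a truncated entropy}\label{sec:entropy}

From now on we fix $k\ge1$ and write
\[
z=\lambda_{k+1},\qquad W=(u_1^2+\dots+u_k^2)^{1/2},\qquad\text{so that }\|W\|^2=k .
\]
Let $P$ be the orthogonal projection onto the span of $u_1,\dots,u_k$. For $f\in H^1_0(\Omega)$ we have
\begin{equation}\label{eq:projection}
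|Pf|\le\|f\|\,W,\qquad z\|f-Pf\|^2\le E(f).
\end{equation}
If $f\in\cS$, then $(f-W)_+\le|f-Pf|$, and therefore
\begin{equation}\label{eq:tail}
\int(f-W)_+^2\le E(f)/z .
\end{equation}

\subsection{The minimization problem}
For $\sigma,a\ge0$ define
\[
J(\sigma,a)=\int_0^\sigma\log^+\frac a\tau\,d\tau .
\]
The function $J(\cdot,a)$ is continuous, concave and nondecreasing. It vanishes at $0$, is bounded by $a$, and has second derivative $-1/\sigma$ for $0<\sigma<a$. Given a nonnegative weight $b\in L^2(\Omega)$, we set
\[
D_b(f)=\int J(f^2,b^2),\qquad\Phi_b(t)=\inf_{f\in\cS}\big(tE(f)+D_b(f)\big)\quad(t>0).
\]

For $\sigma>0$ we have $J(\sigma,a)=\sigma\,\theta(a/\sigma)$, where $\theta(y)=y$ for $y\le1$ and $\theta(y)=1+\log y$ for $y\ge1$. The function $\theta$ is concave and increasing, and $\theta(y)\le2\log(1+\sqrt{ey})$. Jensen's inequality for the probability density $f^2$ gives
\begin{equation}\label{eq:Jensen}
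D_b(f)\le\theta(\|b\|^2),\qquad D_b(f)\le2\log\big(1+\sqrt e\,\ip fb\big)\qquad(f\in\cS).
\end{equation}

The infimum $\Phi_b(t)$ is attained. Indeed, a minimizing sequence has a subsequence that converges weakly in $H_0^1$, strongly in $L^2$ and almost everywhere. Along it, $E$ is lower semicontinuous and $D_b$ converges by dominated convergence. We denote by $f_t$ any minimizer.

As an infimum of affine functions, $\Phi_b\ge0$ is concave, and hence locally Lipschitz. The affine function $t'\mapsto t'E(f_t)+D_b(f_t)$ touches it from above at $t$, so
\begin{equation}\label{eq:derivative}
\Phi_b'(t)=E(f_t)\qquad\text{for almost every }t .
\end{equation}

\begin{proposition}\label{prop:energy}
If $s>0$ and $\int_{\{f_t\ge b\}}f_t^2\le s^2$, then
\[
E(f_t)\ge\frac n{2t}(1-3s).
\]
\end{proposition}

\begin{proof}
Write $f=f_t$, and let $g$ be one of the functions given by Lemma \ref{lem:center}. For small $\varepsilon>0$ put $\chi_\pm=\sqrt{1\pm\varepsilon g}$. Since $\int gf^2=0$, both $\chi_+f$ and $\chi_-f$ belong to $\cS$. Since $\chi_+^2+\chi_-^2=2$, the cross terms in the energy cancel, and
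\[
E(\chi_+f)+E(\chi_-f)-2E(f)=\int f^2\big(|\nabla\chi_+|^2+|\nabla\chi_-|^2\big)=\frac{\varepsilon^2}2\int\frac{f^2|\nabla g|^2}{1-\varepsilon^2g^2}.
\]
The minimality of $f$ now gives
\[
\int\frac{2J(f^2,b^2)-J(\chi_+^2f^2,b^2)-J(\chi_-^2f^2,b^2)}{\varepsilon^2}\le\frac t2\int\frac{f^2|\nabla g|^2}{1-\varepsilon^2g^2}.
\]
The integrand on the left is nonnegative by concavity. As $\varepsilon\to0$, it tends to $g^2f^2$ at each point where $f<b$. By Fatou's lemma,
\[
\int_{\{f<b\}}g^2f^2\le\frac t2\int f^2|\nabla g|^2 .
\]
Summing over $g=g_1,\dots,g_m$, we find $\int_{\{f<b\}}r_p^2f^2\le nt/2$. It remains to apply Lemma \ref{lem:uncertainty} with $S=\{f<b\}$ and $B=nt/2$.
\end{proof}

The coefficient $n/2$ in this proposition produces the Weyl exponent, provided the error term is integrable against $dt/t$.

\begin{corollary}\label{cor:integrate}
Suppose that $A,t_1>0$ and that
\begin{equation}\label{eq:hypothesis}
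\int_{\{f_t\ge b\}}f_t^2\le\frac{A^2}9\,\frac{E(f_t)}z
\end{equation}
for all $t\ge t_1$. Then, for all $t\ge t_1$,
\[
\Phi_b(t)\ge\Phi_b(t_1)+\frac n2\bigg(\log\frac t{t_1}-2A\sqrt{\frac n{2t_1z}}\,\bigg).
\]
\end{corollary}

\begin{proof}
We claim that for $t\ge t_1$,
\[
E(f_t)\ge\frac n{2t}\bigg(1-A\sqrt{\frac n{2tz}}\,\bigg).
\]
This is clear if $E(f_t)\ge n/(2t)$. Otherwise Proposition \ref{prop:energy} applies with $3s=A\sqrt{n/(2tz)}$. We integrate the claim using \eqref{eq:derivative}.
\end{proof}

\subsection{A weighted Nash inequality}

\begin{proposition}\label{prop:Nash}
Let $\kappa=724$. Every nonnegative $f\in H_0^1(\Omega)$ satisfies
\begin{equation}\label{eq:Nash}
z\,\|f\|^{2+4/n}\le\kappa\,E(f)\Big(12\big(\|f\|^2+\ip fW^2\big)\Big)^{2/n}.
\end{equation}
\end{proposition}

\begin{proof}
Take $b=2W$. On the set $\{f_t\ge2W\}$ we have $f_t\le2(f_t-W)$, so \eqref{eq:tail} gives \eqref{eq:hypothesis} with $A=6$ for every $t$. Corollary \ref{cor:integrate} with $t_1=18n/z$ yields
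\[
\Phi_b(t)\ge\frac n2\Big(\log\frac{tz}{18n}-2\Big).
\]
This also holds for $t<t_1$, because $\Phi_b\ge0$.

By homogeneity we may assume $f\in\cS$. For $t=n/(2E(f))$ we have $\Phi_b(t)\le\frac n2+D_b(f)$, and hence
\[
z\le36e^3\,E(f)\,e^{2D_b(f)/n}.
\]
Here $36e^3<\kappa$. By \eqref{eq:Jensen} and the Cauchy--Schwarz inequality,
\[
e^{D_b(f)}\le\big(1+2\sqrt e\,\ip fW\big)^2\le(1+4e)\big(1+\ip fW^2\big),
\]
and $1+4e<12$.
\end{proof}

The choice $f=u_1$ already gives the rough estimate $\lambda_{k+1}\le\kappa(24k)^{2/n}\lambda_1$.

\section{Estimating the ratio of two eigenvalues}\label{sec:ratios}

To replace $\lambda_1$ by $\lambda_j$, we build a nonnegative kernel from the first $j$ eigenfunctions. The construction uses their radial projection to the unit sphere, as in \cite{LOT}. Fix $j\le k$, put $U=(u_1,\dots,u_j)$ and $w=|U|>0$, and define
\[
G(x,y)=\frac{\big(U(x)\cdot U(y)\big)^2}{w(x)w(y)} .
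\]
We also write $G$ for the integral operator on $L^2(\Omega)$ with this kernel.

\begin{lemma}\label{lem:kernel}
The operator $G$ satisfies $0\le G\le1$. The numbers $\gamma_i=\ip{Gu_i}{u_i}$ satisfy
\[
\sum_{i\ge1}\gamma_i=j,\qquad\sum_{i\ge1}\lambda_i\gamma_i\le2j\lambda_j .
\]
\end{lemma}

\begin{proof}
We have $G(x,y)=\sum_{\alpha,\beta\le j}v_{\alpha\beta}(x)v_{\alpha\beta}(y)$ with $v_{\alpha\beta}=u_\alpha u_\beta/w$. Thus $G$ is a nonnegative operator with trace $\int w^2=j$. Its kernel is symmetric and nonnegative, and orthonormality gives $\int G(x,y)w(y)\,dy=w(x)$. By Schur's test, $G\le1$.

The map $\xi\mapsto\xi\otimes\xi/|\xi|$, extended by $0$ at the origin, is Lipschitz. Hence $v_{\alpha\beta}\in H^1_0(\Omega)$. Writing $U=wF$ with $|F|=1$, we compute
\[
\sum_{\alpha,\beta}|\nabla v_{\alpha\beta}|^2=|\nabla(wF\otimes F)|^2=|\nabla w|^2+2w^2|\nabla F|^2\le2|\nabla U|^2 .
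\]
Since $\sum v_{\alpha\beta}^2=w^2$ and $V\ge0$, it follows that
\[
\sum_{i\ge1}\lambda_i\gamma_i=\sum_{\alpha,\beta}E(v_{\alpha\beta})\le2(\lambda_1+\dots+\lambda_j)\le2j\lambda_j. \qedhere
\]
\end{proof}

We now apply the heat flow to $G$ and follow Nash's argument \cite{Nash}; for weighted versions of that argument, see \cite{BBGM}.

\begin{proposition}\label{prop:count}
Let $j\le k$, and let $l$ be the number of indices $i$ with $\lambda_i\le4\lambda_j$. Then
\[
j^2\le96\,k\,l\,\Big(\frac{4e\kappa\lambda_j}z\Big)^{n/2}.
\]
\end{proposition}

\begin{proof}
For $t>0$ and $y\in\Omega$, the function $\varphi_{t,y}=e^{-tL}G(\cdot,y)$ is nonnegative and belongs to $H^1_0(\Omega)$. Its coefficient along $u_i$ is $e^{-t\lambda_i}(Gu_i)(y)$. Therefore
\[
\Theta(t):=\int\|\varphi_{t,y}\|^2\,dy=\sum_{i\ge1}e^{-2t\lambda_i}\|Gu_i\|^2,\qquad\int E(\varphi_{t,y})\,dy=-\tfrac12\Theta'(t).
\]
By Lemma \ref{lem:kernel}, we have $0<\Theta\le\tr G^2\le j\le k$ and
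\[
\int\ip{\varphi_{t,y}}W^2\,dy=\|Ge^{-tL}W\|^2\le k .
\]
We apply \eqref{eq:Nash} to $\varphi_{t,y}$, raise it to the power $n/(n+2)$, and integrate in $y$. H\"older's inequality gives
\[
z\,\Theta^{1+2/n}\le-\frac\kappa2\,(24k)^{2/n}\,\Theta' .
\]
Equivalently, $(\Theta^{-2/n})'\ge\frac{4z}{n\kappa}(24k)^{-2/n}$, and so
\begin{equation}\label{eq:upper}
\Theta(t)\le24k\Big(\frac{n\kappa}{4zt}\Big)^{n/2}.
\end{equation}

On the other hand, Lemma \ref{lem:kernel} shows that $\sum_{i>l}\gamma_i\le j/2$, so $\sum_{i\le l}\gamma_i\ge j/2$. Since $\|Gu_i\|\ge\gamma_i$, we get
\begin{equation}\label{eq:lower}
\Theta(t)\ge e^{-8t\lambda_j}\sum_{i\le l}\gamma_i^2\ge e^{-8t\lambda_j}\frac{j^2}{4l}.
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower} at $t=n/(16\lambda_j)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
It is enough to treat an index $j$ that minimizes $\lambda_j/j^{2/n}$ on $\{1,\dots,k\}$. If $z\le4\lambda_j$, there is nothing to prove. Otherwise $l\le k$, and the choice of $j$ gives
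\[
l\le j\,(\lambda_l/\lambda_j)^{n/2}\le4^{n/2}j .
\]
Proposition \ref{prop:count} then yields
\[
\lambda_{k+1}=z\le16e\kappa\Big(\frac{96k}j\Big)^{2/n}\lambda_j .
\]
Since $n\ge2$ and $16e\kappa\cdot96<4\cdot10^6$, this proves \eqref{eq:main}.
\end{proof}

\section{Estimating the ratio to the first eigenvalue}\label{sec:first}

The constant in Proposition \ref{prop:Nash} is large because \eqref{eq:tail} is useful only when $E(f)$ is much smaller than $z$. We will show that minimizers satisfy a better tail estimate, which remains useful for energies close to $z$.

We replace $W$ by
\[
Y=2z(L+z)^{-1}W\in H^1_0(\Omega).
\]
This function satisfies
\begin{equation}\label{eq:Y}
\|Y\|^2\le4k,\qquad Y\ge W,\qquad E(Y,v)\ge-z\ip Yv\quad\text{for }0\le v\in H_0^1(\Omega).
\end{equation}
The first and third properties follow from $L\ge0$ and $LY=2zW-zY$. For the second, let $c\in\R^k$ be a unit vector. Then
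\[
(L+z)\sum_{i\le k}c_iu_i=\sum_{i\le k}c_i(\lambda_i+z)u_i\le2zW ,
\]
so $\sum c_iu_i\le Y$ almost everywhere. We take the supremum over a countable dense set of such $c$.

\begin{lemma}\label{lem:subsolution}
Let $b$ be any weight, $f=f_t$ and $\mu=\Phi_b(t)/t$. If $v\in H^1_0(\Omega)$ and $0\le v\le f$, then $E(f,v)\le\mu\ip fv$.
\end{lemma}

\begin{proof}
For $0\le\varepsilon<1$ put $c=\|f-\varepsilon v\|^{-2}\ge1$, so that $\sqrt c\,(f-\varepsilon v)\in\cS$. Because $J(\cdot,a)$ is nondecreasing, concave and zero at $0$,
\[
J\big(c(f-\varepsilon v)^2,b^2\big)\le J(cf^2,b^2)\le c\,J(f^2,b^2).
\]
Using $\sqrt c\,(f-\varepsilon v)$ as a competitor and dividing by $c$, we obtain
\[
\Phi_b(t)\,\|f-\varepsilon v\|^2\le tE(f-\varepsilon v)+D_b(f).
\]
Equality holds at $\varepsilon=0$. The lemma follows by comparing the derivatives there.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $b$ be any weight and $0<\delta<1$. If $\Phi_b(t)\le(1-\delta)zt$, then
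\[
\int(f_t-\sigma Y)_+^2\le\sigma^{-2\delta/3}\,\frac{E(f_t)}z\qquad\text{for all }\sigma\ge1 .
\]
\end{lemma}

\begin{proof}
Write $f=f_t$, $v=(f-\sigma Y)_+$ and $I(\sigma)=\|v\|^2$. The function $I$ is $C^1$, with $I'(\sigma)=-2\ip Yv$. By Lemma \ref{lem:subsolution} and \eqref{eq:Y},
\[
E(v)=E(f-\sigma Y,v)\le\mu\ip fv+z\sigma\ip Yv=\mu I+(\mu+z)\,\sigma\ip Yv .
\]
Minkowski's inequality for the vector $\int v\,(u_1,\dots,u_k)$ gives $\|Pv\|\le\ip Wv$. Moreover, $W\le Y\le f$ wherever $v>0$. Hence
\[
\|Pv\|\le\ip Yv\le\ip fv\le1,\qquad\text{and so}\qquad\|Pv\|^2\le\sigma\ip Yv .
\]
By \eqref{eq:projection}, $zI\le E(v)+z\|Pv\|^2$. Since $\mu\le(1-\delta)z$, these estimates combine to
\[
\delta I(\sigma)\le3\sigma\ip Yv=-\tfrac32\,\sigma I'(\sigma).
\]
Thus $\sigma^{2\delta/3}I(\sigma)$ is nonincreasing for $\sigma\ge1$. Finally, $I(1)\le E(f)/z$ by \eqref{eq:tail} and $Y\ge W$.
\end{proof}

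We can now complete the proof of the main results.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sub}]
Only \eqref{eq:main2} remains. Fix $0<\delta<1$ and set
\[
\sigma_0=(6/\delta)^{3/\delta},\qquad b=2\sigma_0Y,\qquad T=\{t>0:\Phi_b(t)\le(1-\delta)zt\}.
\]
For $t\in T$, Lemma \ref{lem:tail} gives
\[
\int_{\{f_t\ge b\}}f_t^2\le4\int(f_t-\sigma_0Y)_+^2\le\frac{\delta^2}9\,\frac{E(f_t)}z ,
\]
which is \eqref{eq:hypothesis} with $A=\delta$. For such $t$ we also have $E(f_t)\le\Phi_b(t)/t\le(1-\delta)z$. Proposition \ref{prop:energy} therefore applies with $s=\delta/3$, and it gives $(1-\delta)z\ge(1-\delta)\frac n{2t}$. Hence $T\subset[\frac n{2z},\infty)$.

The function $\Phi_b(t)/t$ is continuous and nonincreasing. So either $T$ is empty, or $T=[t_1,\infty)$ with $t_1\ge\frac n{2z}$ and $\Phi_b(t_1)=(1-\delta)zt_1$. If $t\notin T$ or $t=t_1$, the inequality $y\ge1+\log y$ shows that
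\[
\Phi_b(t)\ge(1-\delta)zt\ge\frac n2\Big(1+\log\frac{2(1-\delta)zt}n\Big).
\]
For $t>t_1$ we combine this bound at $t_1$ with Corollary \ref{cor:integrate}. In every case,
\begin{equation}\label{eq:Phi}
\Phi_b(t)\ge\frac n2\Big(1+\log\frac{2(1-\delta)zt}n-2\delta\Big)\qquad\text{for all }t>0 .
\end{equation}

Now take $t=n/(2\lambda_1)$ and use $u_1$ as a competitor. By \eqref{eq:Jensen} and $\|b\|^2\le16\sigma_0^2k$, we have $\Phi_b(t)\le\frac n2+\log(16e\sigma_0^2k)$. Together with \eqref{eq:Phi}, this gives
\[
\log\frac{\lambda_{k+1}}{k^{2/n}\lambda_1}\le2\delta+\log\frac1{1-\delta}+\frac2n\log(16e)+\frac{12}{n\delta}\log\frac6\delta .
\]
We choose $\delta=\sqrt{(\log n)/n}$, which is at most $e^{-1/2}$. For every $n\ge2$, the right-hand side is then at most an absolute constant times $\delta$. Exponentiating gives \eqref{eq:main2}.
\end{proof}

Our first consequence is a version of \eqref{eq:CZL} without a lower curvature bound.

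\begin{corollary}
In the setting of Theorem \ref{thm:main} or Theorem \ref{thm:sub},
\[
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le12\,C_0\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\]
\end{corollary}

\begin{proof}
Let $\varepsilon=1/(4C_0)$, and let $j$ be the number of eigenvalues that are at most $\varepsilon z$. For $j<i\le k$ we have $(z-\lambda_i)^2\le\varepsilon^{-1}(z-\lambda_i)\lambda_i$. If $j\ge1$, then \eqref{eq:main} gives $\lambda_{2j+1}\le2C_0\lambda_j\le z/2$. In particular $2j\le k$, and
\[
\sum_{i\le j}(z-\lambda_i)^2\le jz^2\le\frac2\varepsilon\sum_{i=j+1}^{2j}(z-\lambda_i)\lambda_i .
\]
Adding the two estimates gives the constant $3/\varepsilon=12C_0$.
\end{proof}

Reilly \cite{Rei} and Heintze \cite{Hei} bounded the first positive eigenvalue of a closed submanifold by its mean curvature. Bounds for higher eigenvalues in space forms are given in \cite{CC,EHI,Kok}. We obtain the following bound in an arbitrary Cartan--Hadamard manifold.

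\begin{corollary}
Let $\Sigma^n$, $n\ge2$, be a closed connected manifold isometrically immersed in a Cartan--Hadamard manifold. Its Laplace eigenvalues $0=\nu_0<\nu_1\le\cdots$ satisfy
\[
\nu_k\le\bigg(1+C_1\sqrt{\frac{\log n}n}\,\bigg)\frac{k^{2/n}}{4\vol(\Sigma)}\int_\Sigma|\HH|^2 .
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:main2} with $\Omega=\Sigma$ and $V=|\HH|^2/4$. The min-max principle gives $\nu_k\le\lambda_{k+1}$, and a constant test function shows that $\lambda_1$ is at most the mean value of $V$.
\end{proof}

We close by showing that Theorem \ref{thm:main} fails if the ambient space has even one singular point, and even if that point lies outside $\overline\Omega$. Congruence covers of a compact arithmetic surface give closed hyperbolic surfaces whose injectivity radius tends to infinity and whose first positive eigenvalue stays bounded away from zero (see \cite{Ber}). Rescale such a surface $(N,g_N)$ to have injectivity radius $\pi$. Its first positive eigenvalue $\nu_1$ is then as large as we like. The rescaled surface is CAT(1), so the cone with metric $dr^2+r^2g_N$ is a complete CAT(0) space \cite[II.4.16 and II.3.14]{BH}. Away from its vertex, the cone is a smooth $3$-manifold.

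On $\Omega=\{1<r<2\}$ we separate variables. If $\omega$ is an eigenfunction of $N$ with eigenvalue $\nu$, the eigenvalue equation for $r^{-1}\phi(r)\omega$ becomes
\[
-\phi''+\nu r^{-2}\phi=\lambda\phi,\qquad\phi(1)=\phi(2)=0 .
\]
For $\nu=0$ the eigenvalues are $\pi^2i^2$, $i\ge1$, and all the others exceed $\nu_1/4$. Hence $\lambda_i=i^2\lambda_1$ whenever $\pi^2i^2\le\nu_1/4$, and no bound $\lambda_{k+1}\le Ck^{2/3}\lambda_1$ holds uniformly on these cones.

\end{document}
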